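\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}

\title{Linear coordinates for differential bundles in smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MacAdam proved that the category of differential bundles in smooth manifolds is isomorphic to the category of smooth vector bundles.
We give a short proof by writing down the local trivialisations.
If $q$ is the projection, $\lambda$ is the lift and $y$ is a system of fibre coordinates near a point of the zero section, then $(q, dy\circ\lambda)$ is a trivialisation.
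Beyond the chain rule, the only analytic fact needed is that the inverse of a matrix depends smoothly on its entries.
\end{abstract}

\tableofcontents

\section{Introduction}

A smooth vector bundle $q:E\to M$ has a \emph{lift} $\lambda:E\to TE$, which sends a vector $e$ to the velocity at $t=0$ of the line $t\mapsto te$.
Cockett and Cruttwell \cite{CC18} turned the properties of this map into the definition of a \emph{differential bundle}, which makes sense in any tangent category \cite{Ros,CC14}.
Their axioms mention neither scalar multiplication nor local triviality.
For manifolds both can be recovered.
This is indicated in \cite[Example 2.4]{CC18}, and the full result is due to MacAdam \cite[Theorem 4.2.7]{Mac}.

\begin{maintheorem}
Equipping a vector bundle with its lift defines an isomorphism from the category of smooth vector bundles to the category of differential bundles in smooth manifolds.
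This holds with linear morphisms on both sides, and also with bundle morphisms on both sides.
\end{maintheorem}

We prove the theorem by a change of coordinates.
Given a differential bundle, choose fibre coordinates $y$ near a point of the zero section and replace them by
\[ h = dy\circ\lambda. \]
The values of $\lambda$ are based on the zero section, so $h$ is defined on entire fibres, however small the domain of $y$ may be.
The universality of the lift supplies a smooth inverse to $(q,h)$, and the axiom $T(\lambda)\lambda=\ell\lambda$ shows that the lift has its standard form in the new coordinates (Section \ref{sub:coordinates}).
A map that preserves the standard lift agrees on each fibre with its own derivative at the origin, so it is linear.
This deals with transition maps, uniqueness and morphisms all at once (Section \ref{sec:comparison}).

The earlier proofs pass through an auxiliary bundle.
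MacAdam \cite{Mac} restricts $TE$ to the zero section, exhibits $E$ as the splitting of a linear idempotent on this restriction, and uses the fact that idempotents of vector bundles split.
He then builds an inverse functor and computes both composites; see also \cite[Theorem 2.5.1]{MacThesis}.
The shortest earlier route that we know is due to Ching \cite{Ching}.
He forms $M\times_{TM}TE\times_E M$ as a limit of differential bundles and proves that $E$ is isomorphic to it.
To pass from this to the theorem, one shows by the theory of submersions that the limit is a vector bundle, matches its two structures, and treats the morphisms.
Both approaches yield results about general tangent categories, which ours does not.
We rely on the same geometric fact as they do: $\lambda$ identifies each fibre with the vertical tangent space at its origin.
The saving is that we never assemble these spaces into a manifold or a bundle.
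We therefore need no limits or retracts of bundles, no theorem on subbundles, and no form of the inverse function theorem.
The same argument also gives MacAdam's one-pullback characterisation of differential bundles (Corollary \ref{cor:one-pullback}), for which \cite{Mac} develops strong differential bundles and retractive display systems.

Several ingredients are known, and we reprove them to keep the paper self-contained.
Lemma \ref{lem:square} is in \cite{Mac,Ching}, and its square goes back to Rosick\'y \cite{Ros}.
Proposition \ref{prop:vb-to-db} is the easy direction, noted in \cite{CC18}.
Lemma \ref{lem:linear} is in \cite{Mac}, and we prove it by the argument of Grabowski and Rotkiewicz \cite[Section 2]{GR}.
A map like $h$ occurs in their proof that non-singular actions of the monoid $(\R_{\geq 0},\cdot)$ come from vector bundles \cite[Theorem 2.1]{GR}, where it serves to show that the base is a submanifold.
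Finally, the standard local form of the lift is stated in \cite[Proposition 3.3.6]{Mac}.
There it comes after the theory of display systems, and it plays no part in the proof of the main theorem.

\subsection{The tangent category of smooth manifolds}

As in \cite{Mac}, the dimension of a manifold and the rank of a vector bundle may vary between components.
The proofs read the same if both are required to be constant.
We compose from right to left.
Testing on the one-point manifold shows that monomorphisms are injective and that the points of a pullback are the compatible pairs of points.
A \emph{$T$-limit} is a limit preserved by every power of the tangent functor $T$.

We write $p$, $0$ and $+_p$ for the projection, zero section and addition of a tangent bundle $TX$.
Its lift $\ell:TX\to T^2X$ is $\ell(v)=\frac{d}{dt}\big|_{0}\,tv$.
For a smooth map $y:X\to\R^r$, define $dy:TX\to\R^r$ by $T(y)=(yp,dy)$.
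Then
\begin{equation}\label{eq:calculus}
  d(y\circ f)=dy\circ T(f)
  \qquad\text{and}\qquad
  d(dy)\circ\ell=dy.
\end{equation}
The first equation is the chain rule.
The second says that $\frac{d}{dt}\big|_0\,dy(tv)=dy(v)$, which holds because $dy$ is linear on each tangent space.

A \emph{vector bundle} is a smooth map $q:E\to M$ with a vector space structure on each fibre $E_m$, such that $M$ is covered by open sets $U$ admitting fibrewise linear diffeomorphisms $q^{-1}(U)\to U\times\R^r$ over $U$.
When $U$ is a coordinate domain, $(u,a,v,b)$ denotes the tangent vector to $U\times\R^r$ with base point $(u,a)$ and velocity $(v,b)$.
The \emph{standard lift} on $U\times\R^r$ is
\[ (u,a)\longmapsto \tfrac{d}{dt}\big|_0\,(u,ta)=(u,0,0,a). \]

\section{Differential bundles}

In this section we recall the axioms, and then show that the lift of any differential bundle is locally the standard one.

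\subsection{The universality of the lift}

\begin{definition}[{\cite[Definition 2.3]{CC18}}]
A \emph{differential bundle} in smooth manifolds consists of smooth maps $q:E\to M$, $+_q:E_2\to E$, $\xi:M\to E$ and $\lambda:E\to TE$ satisfying the following conditions.
\begin{itemize}
  \item[(D1)] The pullback powers $E_n$ of $q$ exist and are $T$-limits, and $(q,+_q,\xi)$ is a commutative monoid over $M$.
  Applying $T$ gives a commutative monoid $(T(q),+_{T(q)},T(\xi))$ over $TM$.
  \item[(D2)] $p\lambda=\xi q$, \ $\lambda\xi=0\xi$ \ and \ $\lambda(a+_qb)=\lambda a+_p\lambda b$.
  \item[(D3)] $T(q)\lambda=0q$, \ $\lambda\xi=T(\xi)0$ \ and \ $\lambda(a+_qb)=\lambda a+_{T(q)}\lambda b$.
  \item[(D4)] $T(\lambda)\lambda=\ell\lambda$.
  \item[(D5)] With $\mu(a,b)=\lambda a+_{T(q)}0b$, the following square is a $T$-pullback:
  \[\begin{tikzcd}
    E_2 \rar{\mu} \dar[swap]{q\pi_0} & TE \dar{T(q)}\\
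    M \rar{0} & TM
  \end{tikzcd}\]
\end{itemize}
\end{definition}

For either kind of bundle, a \emph{bundle morphism} $q\to q'$ is a pair of smooth maps $f:E\to E'$ and $g:M\to M'$ with $q'f=gq$.
Between vector bundles it is \emph{linear} if $f$ is linear on fibres.
Between differential bundles it is \emph{linear} if $T(f)\lambda=\lambda'f$.

\begin{lemma}\label{lem:square}
For a differential bundle, the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
  E \rar{\lambda} \dar[swap]{q} & TE \dar{(p,T(q))}\\
  M \rar{(\xi,0)} & E\times TM
\end{tikzcd}
\end{equation}
is a pullback.
Moreover, $\xi$ and $+_q$ are determined by $q$ and $\lambda$.
\end{lemma}

\begin{proof}
The square commutes by (D2) and (D3).
Naturality of $p$ and $0$, together with the unit laws, gives
\[
  p\mu(a,b)=\xi qa+_qb=b,
  \qquad
  \mu(a,\xi qa)=\lambda a+_{T(q)}T(\xi)0qa=\lambda a.
\]
The map $\mu$ is monic, being a pullback of the monomorphism $0$.
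Hence $\lambda=\mu\circ(id,\xi q)$ is monic.
Now let $s:X\to TE$ and $g:X\to M$ satisfy $ps=\xi g$ and $T(q)s=0g$.
By (D5) there is a smooth map $(\psi,\psi'):X\to E_2$ with $\mu(\psi,\psi')=s$ and $q\psi=g$.
The first identity gives $\psi'=ps=\xi q\psi$, and then the second gives $s=\lambda\psi$.
This factorisation is unique because $\lambda$ is monic.

For the last claim, $\xi q=p\lambda$ determines $\xi$ because $q$ is surjective, and $\lambda(a+_qb)=\lambda a+_p\lambda b$ determines $+_q$ because $\lambda$ is injective.
\end{proof}

\subsection{Linear coordinates}\label{sub:coordinates}

The addition plays no part in constructing trivialisations.
Following \cite{Mac}, we call a triple of smooth maps $(q,\xi,\lambda)$ a \emph{pre-differential bundle} if it satisfies the four axioms
\[ q\xi=id,\qquad p\lambda=\xi q,\qquad \lambda\xi=0\xi,\qquad T(\lambda)\lambda=\ell\lambda. \]
Since $qp\lambda=q$, the lift restricts to a map $q^{-1}(U)\to T(q^{-1}(U))$ for every open $U\subseteq M$.

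\begin{proposition}\label{prop:coordinates}
Let $(q,\xi,\lambda)$ be a pre-differential bundle for which \eqref{eq:square} is a pullback.
Then each $m\in M$ has a coordinate neighbourhood $U$ with a diffeomorphism $\phi:q^{-1}(U)\to U\times\R^r$ over $U$ that carries $\lambda$ to the standard lift.
\end{proposition}

\begin{proof}
\emph{The map.}
Since $q\xi=id$, the rows of the Jacobian matrix of $q$ at $\xi m$ are independent.
Complete them to an invertible matrix by adding $r$ standard basis rows.
Let $y:W\to\R^r$ consist of the corresponding coordinate functions, where $W$ is the domain of the chart at $\xi m$.
The linear map
\[ A_u=(T(q),dy):T_{\xi u}E\longrightarrow T_uM\times\R^r \]
depends smoothly on $u\in\xi^{-1}(W)$ and is invertible at $u=m$.
So on some coordinate neighbourhood $U\subseteq\xi^{-1}(W)$ of $m$ it is invertible, with inverse depending smoothly on $u$.
For $e\in q^{-1}(U)$ the vector $\lambda e$ is based at $\xi qe\in W$.
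We may therefore define smooth maps on all of $q^{-1}(U)$ by
\[ h=dy\circ\lambda, \qquad \phi=(q,h). \]

\emph{Its inverse.}
Define a smooth injective map $s:U\times\R^r\to TE$ by $s(u,a)=A_u^{-1}(0,a)$.
Since $T(q)\lambda=0q$, we have $A_{qe}(\lambda e)=(0,he)$, that is,
\[ s\phi=\lambda \quad\text{on } q^{-1}(U). \]
On the other hand $ps=\xi\pi_0$ and $T(q)s=0\pi_0$.
So the pullback \eqref{eq:square} gives a smooth map $\psi:U\times\R^r\to q^{-1}(U)$ with
\[ \lambda\psi=s. \]
Thus $s\phi\psi=s$ and $\lambda\psi\phi=\lambda$.
The map $s$ is injective, and so is $\lambda$, being a pullback of the monomorphism $(\xi,0)$.
Hence $\psi$ is inverse to $\phi$.

\emph{The lift.}
We have $h\xi=dy\circ 0\xi=0$, so the base point of $T(\phi)\lambda e$ is $\phi\xi qe=(qe,0)$.
Its velocity along $U$ is zero because $T(q)\lambda=0q$.
By \eqref{eq:calculus}, its velocity along $\R^r$ is the value at $e$ of
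\[
  dh\circ\lambda
  = d(dy)\circ T(\lambda)\circ\lambda
  = d(dy)\circ\ell\circ\lambda
  = dy\circ\lambda
  = h.
\]
Therefore $T(\phi)\lambda e=(qe,0,0,he)$, which is the standard lift of $\phi e$.
\end{proof}

\section{Relating vector bundles and differential bundles}\label{sec:comparison}

In this section we check that the lift of a vector bundle satisfies the axioms and detects linear maps.
We then assemble the coordinates of Proposition \ref{prop:coordinates} into an atlas.

\subsection{Vector bundles give differential bundles}

The lift $\lambda(e)=\frac{d}{dt}\big|_0\,te$ of a vector bundle becomes the standard lift in every linear trivialisation.
In particular it is smooth.

\begin{proposition}\label{prop:vb-to-db}
A vector bundle, with its addition, zero section and lift, is a differential bundle.
\end{proposition}

\begin{proof}
A locally trivial bundle can be pulled back along any smooth map $g$: where the bundle is $V\times C\to V$, its pullback is $g^{-1}(V)\times C\to g^{-1}(V)$.
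Since $T$ preserves products and restrictions to open sets, it takes such a square to another of the same kind.
So these squares are $T$-pullbacks.
This applies to the pullback powers of $q$, which gives (D1), and to the pullback of $T(q)$ along $0$.

The rest can be checked in a trivialisation, where $\lambda(u,a)=(u,0,0,a)$ and $\xi(u)=(u,0)$.
On vectors $(u,a,v,b)$, the map $p$ returns $(u,a)$ and $+_p$ adds the entries $(v,b)$, while $T(q)$ returns $(u,v)$ and $+_{T(q)}$ adds the entries $(a,b)$.
This gives (D2) and (D3).
Next,
\[
  T(\lambda)(u,a,v,b)=(u,0,0,a,v,0,0,b),
  \qquad
  \ell(u,a,v,b)=(u,a,0,0,0,0,v,b).
\]
These agree when $a=0$ and $v=0$, which gives (D4).
Finally $\mu((u,a),(u,b))=(u,b,0,a)$.
So $\mu$ is a diffeomorphism from $E_2$ onto the pullback $\{v=0\}$ of $T(q)$ along $0$, which gives (D5).
\end{proof}

\begin{lemma}\label{lem:linear}
A bundle morphism $(f,g)$ between vector bundles is linear on fibres if and only if $T(f)\lambda=\lambda'f$.
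\end{lemma}

\begin{proof}
The restriction $f_m:E_m\to E'_{gm}$ is a smooth map of vector spaces.
For $e\in E_m$ we compute in $T(E'_{gm})=E'_{gm}\times E'_{gm}\subseteq TE'$:
\[
  T(f)\lambda e=\bigl(f_m(0),\,Df_m(0)e\bigr),
  \qquad
  \lambda'fe=\bigl(0,\,f_m(e)\bigr).
\]
If $f_m$ is linear, these are equal.
If they are equal for all $e$, then $f_m$ is the linear map $Df_m(0)$.
\end{proof}

\subsection{Differential bundles come from vector bundles}

\begin{proposition}\label{prop:db-to-vb}
Let $(q,\xi,\lambda)$ be a pre-differential bundle for which \eqref{eq:square} is a pullback.
Then $q$ has exactly one vector bundle structure whose lift is $\lambda$.
\end{proposition}

\begin{proof}
Cover $M$ by open sets $U_i$ with diffeomorphisms $\phi_i$ as in Proposition \ref{prop:coordinates}.
Over $U_i\cap U_j$, the transition map $\phi_j\phi_i^{-1}$ is a bundle morphism between trivial vector bundles that preserves their lifts.
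By Lemma \ref{lem:linear} it is linear on fibres.
So the $\phi_i$ define a vector bundle structure on $q$.
Its lift is $\lambda$, because each $\phi_i$ carries both to the standard lift.

If two vector bundle structures on $q$ have the same lift, then the identity map between them is linear by Lemma \ref{lem:linear}, so they are equal.
\end{proof}

\begin{theorem}\label{thm:main}
Equipping a vector bundle with its lift defines an isomorphism from the category of smooth vector bundles to the category of differential bundles in smooth manifolds.
This holds with linear morphisms on both sides, and also with bundle morphisms on both sides.
\end{theorem}

\begin{proof}
Proposition \ref{prop:vb-to-db} defines the functor on objects, and we send each morphism $(f,g)$ to itself.
Bundle morphisms are the same on both sides by definition, and linear morphisms are the same by Lemma \ref{lem:linear}.
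So in both cases the functor is well defined and fully faithful.

Let $(q,+_q,\xi,\lambda)$ be a differential bundle.
By Lemma \ref{lem:square} and Proposition \ref{prop:db-to-vb}, exactly one vector bundle has projection $q$ and lift $\lambda$.
Its addition and zero section are $+_q$ and $\xi$, by the last claim of Lemma \ref{lem:square}.
So the functor is bijective on objects.
\end{proof}

We also recover \cite[Corollary 3.3.9]{Mac}.

\begin{corollary}\label{cor:one-pullback}
In smooth manifolds, the pre-differential bundles that underlie a differential bundle are exactly those for which \eqref{eq:square} is a pullback.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{lem:square}.
For the other, Propositions \ref{prop:db-to-vb} and \ref{prop:vb-to-db} give a differential bundle with projection $q$ and lift $\lambda$.
Its zero section is $\xi$ because $p\lambda=\xi q$.
\end{proof}

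We end with an example in which the original coordinate $y$ is not linear, so that the passage to $h$ is needed.

\begin{example}
Let $M$ be a point and $E=(-1,1)$, with zero $0$, addition $a+_qb=(a+b)/(1+ab)$ and lift $\lambda(e)=(0,\operatorname{artanh}e)$.
This is the differential bundle obtained by transporting the vector space $\R$ along $\tanh$.
Take $y(e)=e$ on an arbitrarily small neighbourhood of $0$.
In this coordinate neither the addition nor the lift is standard.
The new coordinate $h=dy\circ\lambda=\operatorname{artanh}$ is defined on all of $E$ and recovers the linear structure.
\end{example}

\end{document}
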